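\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs,array,float}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\capture}[2]{\langle #2\rangle_{#1}}
\newcommand{\In}{\mathsf{in}}
\newcommand{\Out}{\mathsf{out}}
\newcommand{\Mid}{\mathsf{mid}}
\newcommand{\Skip}{\mathsf{skip}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\reach}{\mathsf{reach}}
\newcommand{\drain}{\mathsf{drain}}

\title{Product-Linear POSIX Parsing by Best-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
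The POSIX rules single out one parse of a text $w$ by a regular expression $E$.
Uezato recently proved that this parse and its capture spans can be computed in
$O(|E|\,|w|)$ time and linear working space. His algorithm ranks continuations
by lists of end positions, keeps these lists in a compressed trie, and recovers
the parse by repeatedly contracting the expression and the text. We give a
simpler proof of the full theorem. The POSIX parse is the path found by an
ordinary search of Thompson's automaton over the text, provided that the search
always expands a deepest vertex and, among those, a rightmost one. This search
can be run from left to right with a list and two stacks. It also finds any
segment of the path from the two ends of that segment, so a centroid recursion
gives the space bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\capture{g}{e}$ denote a group that saves, under the name $g$, the part of
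the text matched by $e$. Which letters of \texttt{abc} should
$\capture{g}{a\mid ab}\,\capture{g'}{c\mid bc}$ give to $g$? The text can be cut
after \texttt{a} or after \texttt{ab}. A backtracking matcher keeps the first
branch that works and makes the earlier cut. POSIX makes the later one, and
reports $g=[0,2)$ and $g'=[2,3)$. In general, POSIX wants subexpressions to be
long, with outer ones taking precedence over inner ones and earlier ones over
later ones. Each group then reports its last match inside the reported match of
the enclosing group~\cite{posix}.

Let $m$ count the nodes in the syntax tree of an expression $E$, and let $n$ be
the length of a text $w$. Membership can be tested in $O(mn)$
time~\cite{thompson}, but the POSIX parsers of Okui and Suzuki~\cite{okui} and
of Borsotti and Trofimovich~\cite{borsotti} may spend time quadratic or worse in
$m$ on each letter. Uezato~\cite{uezato} closed this gap with the theorem below.
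His is the only earlier proof that we know.

We work in his setting, which Section~\ref{sec:spec} restates. Expressions use
concatenation, alternation, captures, and the quantifiers $*$, $+$, $?$, whose
operands may match the empty word. The machine is a word RAM with words of
$\Theta(\log(m+n+2))$ bits. Input and output do not count as auxiliary space.

\begin{theorem}[{Uezato~\cite[Theorem~1.1]{uezato}}]\label{thm:main}
A deterministic algorithm answers a full-matching, longest-prefix, or
leftmost-longest query on $(E,w)$ in $O(m(n+1))$ time, preprocessing included.
If the selected match has length $\ell$, the algorithm outputs the POSIX parse
tree with all capture spans, or the spans alone, within $O(m+\ell)$ auxiliary
words. If there is no match, it needs $O(m)$ auxiliary words.
\end{theorem}

\paragraph{Contributions.}
We prove Theorem~\ref{thm:main} from the definitions, by a different algorithm.
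\begin{itemize}[leftmargin=*,nosep]
\item One search rule, \emph{deepest first, then rightmost}, finds the POSIX
      parse and each of its segments (Proposition~\ref{prop:search}). Empty
      matches need no separate machinery.
\item The search advances by one letter in one pass over a list, with two stacks
      as its priority queue (Figure~\ref{fig:step}). It uses no lists of end
      positions, no trie, and no sorting.
\item A subproblem of the reconstruction is just a piece of the syntax tree and
      two endpoints (Lemma~\ref{lem:letters}). Nothing is contracted.
\end{itemize}

\paragraph{Key ideas.}
A parse is a walk through pairs consisting of an automaton state and a text
position. Give each pair a weight that falls very quickly as its state gets
deeper in the syntax tree and, at equal depth, as its position gets later. The
POSIX parse is then the lightest walk. With such weights only the heaviest
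vertex of a detour matters. The search of Prim and
Dijkstra~\cite{prim,dijkstra} therefore finds this walk without ever adding or
comparing weights of paths. Since the walk never moves left, the search on a
longer prefix of the text merely inserts steps into the search on a shorter one.
To save space we split the syntax tree at a separator, as Bille and
G{\o}rtz~\cite{bille} and Uezato do.

\paragraph{Organization.}
Sections~\ref{sec:examples} and~\ref{sec:overview} are illustrations, and
Section~\ref{sec:spec} fixes the definitions. The proof has three parts:
Section~\ref{sec:paths} justifies the search rule, Section~\ref{sec:layer} runs
it in $O(m)$ time per letter, and Section~\ref{sec:space} produces the output.
Section~\ref{sec:related} compares it with earlier work.

\section{Examples: Which cut does POSIX avoid?}\label{sec:examples}

\paragraph{Shallow cuts matter most.}
Following~\cite[Section~2]{uezato}, let $X:=aa\mid a$, $Y:=(aa)?$, and $Z:=a?$.
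The text \texttt{aaa} can be divided among them in two ways. Label the cut made
by a concatenation with the depth of that node and the position of the cut. The
two top concatenations give these labels.
\begin{center}\small
\begin{tabular}{@{}lcc@{}}
\toprule
Division & Cuts in $(XY)Z$ & Cuts in $X(YZ)$\\
\midrule
$aa\,/\,\eps\,/\,a$ & $\mathbf{(0,2)},\ (1,2)$ & $(0,2),\ (1,2)$\\
$a\,/\,aa\,/\,\eps$ & $(0,3),\ (1,1)$ & $\mathbf{(0,1)},\ (1,3)$\\
\bottomrule
\end{tabular}
\end{center}
POSIX selects the second row for $(XY)Z$ and the first row for $X(YZ)$. In each
column it avoids the lexicographically smallest label, shown in bold.

\paragraph{The other choices behave like cuts.}
Attach a label of the same kind to starting a further iteration, to taking a
right branch, and to skipping a repetition. For $(a?)^*$ on the empty text,
making no iteration incurs the label $(0,0)$, and so does making two or more.
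A single empty iteration incurs only the deeper label $(1,0)$. It is indeed the
parse that the specification selects.

\section{Technical overview}\label{sec:overview}

We follow the algorithm on $E:=AB$ and the text \texttt{aaa}, where $A:=a_1^+$,
$B:=a_2^+$, and the literals $a_1,a_2$ both read \texttt{a}. The root has depth
$0$, the nodes $A$ and $B$ depth $1$, and the literals depth $2$. The vertices
$\In_e(i)$ and $\Out_e(i)$ enter and leave the node $e$ at position $i$, and
$\Mid_e(i)$ makes a cut in $e$ there.

\paragraph{One search.}
Start at $\In_E(0)$. As deep vertices go first, the search explores $A$ on the
whole text while $\Mid_E(1)$, $\Mid_E(2)$, and $\Mid_E(3)$ wait. It takes these
from right to left. The cut at $3$ leads nowhere, and the cut at $2$ reaches
$\Out_E(3)$. The first path to arrive is the POSIX parse.

\paragraph{One layer at a time.}
We cannot store all vertices, so we build the order of the search one position,
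or \emph{layer}, at a time. Table~\ref{tab:trace} inserts layer $2$ into the
search of layers $0$ and $1$. A waiting vertex of the new layer goes ahead of an
old vertex exactly when it is at least as deep. Layer $3$ will only need the
vertices of layer $2$, in order, and the least depth in each stretch between
them. For example, $\Mid_E(1),\In_B(1),\In_{a_2}(1),\Out_{a_2}(2)$ shrinks to the
pair $(\Out_{a_2}(2),0)$.

\begin{table}[H]
\centering\small
\begin{tabular}{@{}ll@{}}
\toprule
Consecutive old steps & Steps of layer $2$ inserted after them\\
\midrule
$\In_E(0),\In_A(0),\In_{a_1}(0),\Out_{a_1}(1),\Mid_A(1),\In_{a_1}(1)$
 & $\Out_{a_1},\Mid_A,\In_{a_1},\Out_A$\\
$\Out_A(1)$ & $\Mid_E,\In_B,\In_{a_2}$\\
$\Mid_E(1),\In_B(1),\In_{a_2}(1)$ & $\Out_{a_2},\Mid_B,\Out_B,\Out_E$\\
\bottomrule
\end{tabular}
\caption{A search of $a_1^+a_2^+$ up to position $2$, read row by row.}
\label{tab:trace}
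\end{table}

\paragraph{Recovering the path.}
One scan records where the path crosses between $E$ and its children. This
leaves a segment from $\In_A(0)$ to $\Out_A(2)$ and a segment from $\In_B(2)$ to
$\Out_B(3)$. The same search finds each of them within half of the syntax tree.

\section{Specification}\label{sec:spec}

The definitions in this section are those of~\cite[Section~4]{uezato}.

\paragraph{Expressions and positions.}
A \emph{node} of $E$ is a leaf $\varnothing$, $\eps$, or $a$ for a letter $a$; a
concatenation $ff'$; an alternation $f\mid f'$; a capture $\capture{g}{f}$, with
a name of its own; or a \emph{repetition} $f^*$, $f^+$, or $f?$. The syntax tree
is taken as written. The positions of the text are $0,\ldots,n$, and the
interval $[i,j)$ covers the letters $w[i],\ldots,w[j-1]$.

\begin{definition}[Parses]\label{def:parse}
A \emph{parse} of $e$ on $[i,j)$ is an ordered tree with root labelled by $e$ and
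$[i,j)$. The subtrees below the root, its \emph{children}, are parses as follows.
\begin{enumerate}[label=(\roman*),leftmargin=*,nosep]
\item For a leaf there are no children. A literal $a$ requires $j=i+1$ and
      $w[i]=a$, the leaf $\eps$ requires $j=i$, and $\varnothing$ has no parse.
\item For $ff'$ there are a parse of $f$ on some $[i,k)$ and a parse of $f'$ on
      $[k,j)$. For an alternation there is a parse of one branch on $[i,j)$, and
      for $\capture{g}{f}$ a parse of $f$ on $[i,j)$.
\item For a repetition of $f$ there are parses of $f$, the \emph{iterations}, on
      consecutive intervals that make up $[i,j)$. There is at least one for
      $f^+$ and at most one for $f?$. There may be none only if $i=j$.
\end{enumerate}
The vertices of a parse are called \emph{visits}. A parse is \emph{canonical} if
no visit with two or more iterations has an empty iteration.
\end{definition}

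\begin{definition}[POSIX preference]\label{def:order}
Two canonical parses of the same node with the same start are compared by the
first test that separates them, and $U\succ T$ means that $U$ wins.
\begin{enumerate}[label=(\roman*),leftmargin=*,nosep]
\item The longer interval wins.
\item At an alternation, the left branch beats the right branch.
\item The lists of children are compared lexicographically under $\succ$, and a
      list beats its proper prefixes.
\end{enumerate}
\end{definition}

By induction on the node, this lexicographic comparison is a strict total order.
There are finitely many canonical parses, because a repetition on $[i,j)$ has at
most $\max\{1,j-i\}$ iterations. Call $[i,j)$ \emph{feasible} for $e$ if $e$ has a
canonical parse on it, and let $\Opt_e(i,j)$ be the greatest such parse.

\begin{definition}[Queries]
Each query selects an interval $[s,t)$ that is feasible for $E$, or fails if no
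candidate exists. \emph{Full matching} admits only $[0,n)$.
\emph{Longest-prefix matching} is given $s$ and takes the largest $t$.
\emph{Leftmost-longest search} takes the least $s$ and then the largest $t$. The
\emph{POSIX parse} is $\Opt_E(s,t)$.
\end{definition}

\begin{definition}[Capture spans]\label{def:captures}
Surround the POSIX parse by one visit to an extra capture $0$, which reports that
visit. Let $g\ne0$ be a capture and $p$ the nearest capture above it. Then $g$
\emph{reports} its last visit, in depth-first order, inside the visit reported by
$p$. It reports nothing if $p$ reports nothing or there is no such visit. The
\emph{span} of $g$ is the interval of the reported visit, or $\bot$ if there is
none.
\end{definition}

\section{Comparing paths}\label{sec:paths}

\subsection{The matching graph}

We use Thompson's automaton with explicit states for the labels of
Section~\ref{sec:examples}. A node $e$ owns the states $\In_e$ and $\Out_e$, and
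the states $\Mid_e$ and $\Skip_e$ where Table~\ref{tab:automaton} needs them.

\begin{table}[H]
\centering\small
\begin{tabular}{@{}ll@{}}
\toprule
Node $e$ & Transitions\\
\midrule
$\varnothing$ & none\\
$\eps$ & $\In_e\to\Out_e$\\
$a$ & $\In_e\xrightarrow{\,a\,}\Out_e$\\
$\capture{g}{f}$ & $\In_e\to[f]\to\Out_e$\\
$ff'$ & $\In_e\to[f]\to\Mid_e\to[f']\to\Out_e$\\
$f\mid f'$ & $\In_e\to[f]\to\Out_e$ \ and \ $\In_e\to\Mid_e\to[f']\to\Out_e$\\
$f^*$, $f^+$, $f?$ & $\In_e\to[f]\to\Out_e$\\
\quad also, for $f^*$ and $f^+$ & $[f]\to\Mid_e\to[f]$\\
\quad also, for $f^*$ and $f?$ & $\In_e\to\Skip_e\to\Out_e$\\
\bottomrule
\end{tabular}
\caption{The automaton. An arrow into $[f]$ ends at $\In_f$, and an arrow out of
$[f]$ starts at $\Out_f$.}
\label{tab:automaton}
\end{table}

Every transition stays at one node or joins a parent and a child. Every state has
at most two successors, and their nodes differ in depth by at most one.

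The \emph{matching graph} $G$ has a vertex $q(i)$ for each state $q$ and position
$i$. The vertices at position $i$ form \emph{layer} $i$. An unlabelled transition
$q\to q'$ gives the edges $q(i)\to q'(i)$. The transition of a literal $e$ gives
the \emph{letter edge} $\In_e(i)\to\Out_e(i+1)$ whenever $w[i]$ is its letter.
The graph may have cycles, but it has no parallel edges. An \emph{$e$-walk} on
$[i,j)$ is a walk from $\In_e(i)$ to $\Out_e(j)$ that uses only states of $e$ and
its descendants.

\begin{lemma}[Walks and parses]\label{lem:walks}
Depth-first traversal gives a bijection $T\mapsto\pi(T)$ from the parses of $e$ on
$[i,j)$ to the $e$-walks on $[i,j)$. If $\pi(T)$ repeats no vertex, then $T$ is
canonical.
\end{lemma}
\begin{proof}
The states at and below a child $f$ can be entered only at $\In_f$ and left only
from $\Out_f$. So the states of $e$ divide an $e$-walk into walks of children. The
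patterns allowed by Table~\ref{tab:automaton} are exactly those of
Definition~\ref{def:parse}, and induction gives the bijection. Now consider an
empty iteration of $f$ at position $k$. If another iteration follows it, the walk
repeats $\In_f(k)$. If another precedes it, the walk repeats $\Out_f(k)$.
\end{proof}

Since cycles can be deleted from a walk, $[i,j)$ is feasible for $E$ exactly when
$\In_E(i)$ reaches $\Out_E(j)$ in $G$.

\subsection{The lightest walk}

The \emph{depth} $d(v)$ of a vertex $v$ is the depth of the node that owns its
state, the root having depth $0$. The \emph{priority} of $v$ is the pair (depth,
position), ordered lexicographically. Thus deeper vertices have higher priority,
and at equal depth later vertices do.

The following weights appear only in the analysis. Let $N$ exceed the number of
vertices of $G$, and also the number of vertices, with repetitions, on the walk of
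any canonical parse. A \emph{weighting} lists the vertices of $G$ from low to high
priority, \emph{with ties in any order}, and gives them the weights
$N^{-1},N^{-2},\ldots$ in turn. A walk weighs the sum of its vertices, counted with
repetitions. We use one property:
\begin{equation}\label{eq:steep}
\text{a vertex outweighs any sum of fewer than $N$ vertices listed after it.}
\end{equation}

\begin{lemma}[The POSIX walk is lightest]\label{lem:lightest}
Let $[i,j)$ be feasible for $e$. Under every weighting, $\pi(\Opt_e(i,j))$ is the
unique lightest $e$-walk on $[i,j)$, and it repeats no vertex.
\end{lemma}
\begin{proof}
Induct on $e$. Deleting a cycle makes a walk lighter, so lightest $e$-walks on
$[i,j)$ exist and repeat no vertex. Let $\pi(T)$ be one of them. Then $T$ is
canonical. The walk of each child of $T$ is lightest for its node and interval,
since otherwise we could exchange it for a lighter one. By induction, each child
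of $T$ is the greatest canonical parse on its interval.

Suppose that $U:=\Opt_e(i,j)$ differs from $T$. Then $U\succ T$ by test~(ii)
or~(iii). In each of the three possible cases we name a vertex $z$ of $\pi(T)$.
\begin{enumerate}[label=(\alph*),leftmargin=*,nosep]
\item $U$ takes the left branch and $T$ the right one. Put $z:=\Mid_e(i)$.
\item The children of $T$ form a proper prefix of those of $U$. Then $e$ is a
      repetition, and the additional iterations of $U$ are empty. As $U$ is
      canonical, it has one iteration and $T$ has none. Put $z:=\Skip_e(i)$.
\item The first differing children satisfy $U_r\succ T_r$. They have the same node
      and start, and $T_r$ is greatest on its interval, so $U_r$ ends later than
      $T_r$. Hence $T_r$ ends at some $k<j$ and is not the last child. Let
      $z:=\Mid_e(k)$ be the vertex that follows it.
\end{enumerate}
Remove from both walks their last vertex and a common beginning: the first vertex
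in (a) and~(b), and everything before the $r$th child in~(c). The rest of $\pi(T)$
contains $z$. Each vertex in the rest of $\pi(U)$ is deeper than $z$ or, in
case~(c), is some $\Mid_e(k')$ with $k'>k$. All of them have higher priority than
$z$. By~\eqref{eq:steep}, $\pi(U)$ is lighter than $\pi(T)$, a contradiction.
\end{proof}

From now on, fix a feasible interval $[s,t)$ for $E$ and put
$P:=\pi(\Opt_E(s,t))$. A \emph{segment} is a contiguous part of $P$. A
\emph{detour} of a segment $Q$ is a simple path $Q'\ne Q$ with the same ends and no
inner vertex in common with $Q$.

\begin{lemma}[Detours]\label{lem:detour}
Every detour $Q'$ of a segment $Q$ has an inner vertex whose priority is strictly
lower than that of every inner vertex of $Q$.
\end{lemma}
\begin{proof}
If $Q$ is a single edge, then $Q'$ has an inner vertex because there are no parallel
edges. Otherwise let $z$ be an inner vertex of $Q$ of lowest priority, and suppose
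that no inner vertex of $Q'$ has a lower one. Choose a weighting that lists $z$
first among the vertices of its priority. By~\eqref{eq:steep}, $z$ outweighs all
inner vertices of $Q'$ together. Replacing $Q$ by $Q'$ then makes $P$ lighter,
contrary to Lemma~\ref{lem:lightest}.
\end{proof}

\subsection{The search rule}

A \emph{search} of a subgraph $H$ from a vertex $x$ proceeds as follows. At first
only $x$ is \emph{reached}. A reached vertex is \emph{waiting} until it is expanded.
As long as some vertex is waiting, the search picks a waiting vertex $u$ of highest
priority, with ties broken arbitrarily, and \emph{expands} it: every unreached
successor of $u$ in $H$ becomes reached, with \emph{parent} $u$. Parents never
change, and they form a tree rooted at $x$.

\begin{proposition}[The search finds every segment]\label{prop:search}
Let $Q=v_0\cdots v_r$ be a segment contained in a subgraph $H$ of $G$. In every
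search of $H$ from $v_0$, the tree path to $v_r$ is $Q$.
\end{proposition}
\begin{proof}
All of $Q$ is reached. Suppose that $\beta\ge1$ is least such that the parent of
$v_\beta$ is not $v_{\beta-1}$. Follow parents from $v_\beta$ until they first meet a
vertex $v_\alpha$ with $\alpha<\beta$. The tree path from $v_\alpha$ to $v_\beta$ is a
detour of $v_\alpha\cdots v_\beta$. Let $z$ be its inner vertex given by
Lemma~\ref{lem:detour}.

When the search picks $z$, its ancestor $v_\alpha$ has been expanded and its
descendant $v_\beta$ has not been reached. The first unexpanded vertex of
$v_\alpha\cdots v_\beta$ has an expanded predecessor, so it is waiting. It is thus
neither $v_\alpha$ nor $v_\beta$, and hence has higher priority than $z$. This
contradicts the choice made by the search.
\end{proof}

\section{Evaluating one layer with two stacks}\label{sec:layer}

A \emph{region} is a connected set $R$ of nodes of the syntax tree. We store it as
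a copy of the automaton restricted to the states of $R$, with the original names
and depths; this takes $O(|R|)$ words. Fix positions $i\le j$. Let $H$ be the
subgraph of $G$ induced by the states of $R$ in layers $i,\ldots,j$, and let $x$ be a
vertex of $H$ in layer $i$. Write $H_k$ for the part of $H$ up to layer $k$.

\subsection{Summaries}

Take a search of $H_k$ from $x$, list its vertices in order of expansion, and cut
the list after every vertex of layer $k$. This divides it into \emph{blocks}. The
final block, possibly empty, contains no vertex of layer $k$. For each other block,
record the pair $(u,b)$, where $u$ is its last vertex and $b$ is the least depth in
it. The list of these pairs is the \emph{summary} of the search. It has at most
$4|R|$ entries. Figure~\ref{fig:step} turns one summary into the next.

\begin{figure}[H]
\centering
\begin{minipage}{.9\linewidth}\small
\begin{tabbing}
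\hspace{1.5em}\=\hspace{1.5em}\=\kill
\textbf{step} for layer $k$, given the list $L$ (empty if $k=i$)\\
\> $L'\gets$ the empty list; \ $h\gets\infty$; \ no vertex of layer $k$ is reached\\
\> \textbf{if} $k=i$: $\reach(x,\text{none})$\\
\> \textbf{for} each $(u,b)$ in $L$, in order\\
\>\> $\drain(b)$; \ $h\gets\min\{h,b\}$\\
\>\> \textbf{if} $H$ has a letter edge $u\to v$: $\reach(v,u)$\\
\> $\drain(0)$; \ \textbf{return} $L'$\\[5pt]
$\drain(b)$: \textbf{while} some waiting vertex has depth at least $b$\\
\> remove a deepest waiting vertex $v$\\
\> append $(v,\min\{h,d(v)\})$ to $L'$; \ $h\gets\infty$\\
\> \textbf{for} each edge $v\to v'$ of $H$ inside layer $k$: $\reach(v',v)$\\[5pt]
$\reach(v,u)$: \textbf{if} $v$ is not reached: make it reached and waiting, with parent $u$
\end{tabbing}
\end{minipage}
\caption{One step of the scan. Only vertices of layer $k$ wait in this procedure.}
\label{fig:step}
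\end{figure}

\begin{lemma}[Extending a search]\label{lem:step}
For $k=i$, the step performs a search of $H_i$ and returns its summary. For $k>i$, if
$L$ is the summary of a search of $H_{k-1}$, the step returns the summary of a search
of $H_k$ that has the same parents in $H_{k-1}$ and the parents assigned by $\reach$
in layer $k$.
\end{lemma}
\begin{proof}
For $k=i$, the call $\drain(0)$ is a search, and each recorded block is a single
vertex. Let $k>i$. Call the vertices of layer $k$ \emph{new} and the earlier ones
\emph{old}. Replay the given search in $H_k$, with a \emph{pause} before each old vertex
$z$. During the pause, expand a deepest waiting new vertex as long as one has depth at
least $d(z)$, breaking ties as $\drain$ does. A last pause, which we assign to the final
block, continues until nothing is waiting. No edge leads from a new vertex to an old
one, and a new vertex has higher priority than an old one exactly when it is at least
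as deep. The result is therefore a search of $H_k$ that keeps the old parents.

Consider an old block with the pair $(u,b)$. Among its vertices, only the last one,
$u$, can have an edge to a new vertex. The pauses before its vertices therefore
together expand the same sequence as $\drain(b)$. Moreover,
\begin{equation}\label{eq:tail}
\text{these expansions all precede the first vertex of depth $b$ in the block.}
\end{equation}
In the same way, the pauses of the final block amount to $\drain(0)$. So the step
expands the new vertices in the right order and gives them the right parents.

It remains to check the number recorded with a new vertex $v$. It should be the least
depth among $v$ and the old vertices expanded since the previous new vertex, or since
the start if there is none. Some of these old vertices may lie in the block that $v$
interrupts. They were expanded while $v$ was waiting, so they are deeper than $v$ and
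can be ignored. The others form whole blocks, possibly preceded by the tail of the
block that the previous new vertex interrupted. By~\eqref{eq:tail}, this tail contains
a vertex of the least depth in its block. Their least depth is thus the least $b$ of the
blocks involved, which is the current value of $h$.
\end{proof}

\subsection{The priority queue}

\begin{lemma}[Two stacks]\label{lem:stacks}
One step takes $O(|R|)$ time and words.
\end{lemma}
\begin{proof}
Keep the waiting vertices of even depth on one stack and those of odd depth on another.
Suppose that $v$ is reached from $u$. All vertices left waiting when $u$ was picked have
depth at most $d(u)\le d(v)+1$. The other successor of $u$, if there is one, also has
depth at most $d(v)+1$. Hence no waiting vertex with the parity of $v$ is deeper than
$v$, and pushing $v$ keeps its stack sorted by depth. A deepest waiting vertex is
therefore always one of the two tops. Each of the $O(|R|)$ vertices of the layer is
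pushed at most once and has at most two successors, and $L$ has $O(|R|)$ entries.
\end{proof}

\begin{proposition}[The scan]\label{prop:scan}
Let a segment $Q$ run from $x$ in layer $i$ to $y$ in layer $j$, using only states of a
region $R$. Suppose that we are given $R$, $x$, and $y$.
\begin{enumerate}[label=(\roman*),leftmargin=*,nosep]
\item If $i=j$, we can list $Q$ in $O(|R|)$ time and words.
\item For any set $C$ of $O(1)$ transitions, we can list in order the edges of $Q$ that
      come from $C$, in $O(|R|(j-i+1))$ time and $O(|R|+j-i)$ words.
\end{enumerate}
\end{proposition}
\begin{proof}
Run the steps $k=i,\ldots,j$, keeping only two layers. By Lemma~\ref{lem:step} and
Proposition~\ref{prop:search}, the tree path to $y$ is $Q$, and Lemma~\ref{lem:stacks}
bounds the cost. For~(i), follow the parents from $y$. For~(ii), let each reached vertex
point to a linked list of the edges from $C$ on its tree path, latest first. The call
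$\reach(v,u)$ copies the pointer of $u$ when it reaches $v$, and puts one cell in front
if $u\to v$ comes from $C$. Each layer creates at most $|C|$ cells. The answer is the
reversed list of $y$.
\end{proof}

\section{Recovering the parse in linear space}\label{sec:space}

Put $\ell:=t-s$. We first find the $\ell$ letter edges of $P$ and then fill the gaps
between them.

\begin{lemma}[Letter edges]\label{lem:letters}
Given $s$ and $t$, the letter edges of $P$ can be found in $O(m(\ell+1))$ time and
$O(m+\ell)$ words.
\end{lemma}
\begin{proof}
Assume $\ell>0$. A \emph{task} consists of a region $R$ and the two ends of a segment
that uses only states of $R$ and runs from a layer $i$ to a layer $j>i$. Its interval is
$[i,j)$. We start with the whole syntax tree and the ends of $P$.

If $|R|=1$, the node is a literal and the segment is its letter edge. Store this edge in
cell $i-s$ of an array of length $\ell$. Otherwise find a centroid $c$ of $R$ in $O(|R|)$
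time: start at the top of $R$, and move to a child as long as one has more than $|R|/2$
nodes of $R$ in its subtree. Split $R$ into $\{c\}$ and the at most three components of
$R\setminus\{c\}$. Each part has at most $|R|/2$ nodes. Only $O(1)$ transitions join
different parts, since all of them involve $c$. Proposition~\ref{prop:scan}(ii) lists the
edges of the segment that come from these transitions. Deleting those edges leaves
segments with known ends, each inside one part, and it deletes no letter edge. Discard
the segments that lie within a single layer. Release the space of the scan, and solve the
remaining segments recursively, one after another.

\emph{Time.} Apart from its recursive calls, a task costs $O(|R|(j-i))$. The tasks at
recursion level $r$ have disjoint intervals and regions of size at most $m/2^r$. The total
is $O(\sum_r m\ell/2^r)=O(m\ell)$.

\emph{Space.} Each active call stores its parts once, and these sizes sum to $O(m)$. The
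tasks not yet started, over all levels together, have disjoint nonempty intervals in
$[s,t)$. There are thus at most $\ell$ of them, each taking $O(1)$ words. Only one scan runs
at a time, in $O(m+\ell)$ words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The interval.} Build the automaton in $O(m)$ time. Selecting $[s,t)$ is a matter of
reachability in $G$, which Thompson's simulation decides in $O(m)$ time per layer and
$O(m)$ words. For leftmost-longest search, compute from right to left the vertices that
reach some $\Out_E(j)$, and let $s$ be least such that $\In_E(s)$ is among them. For the
other queries $s$ is given. Then compute from left to right the vertices reachable from
$\In_E(s)$, and let $t$ be greatest such that $\Out_E(t)$ is among them. Full matching also
requires $t=n$. Every failure is detected at this stage.

\emph{The parse.} Find the letter edges of $P$ by Lemma~\ref{lem:letters}. Deleting them
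leaves $\ell+1$ segments with known ends, each within one layer. List these in turn by
Proposition~\ref{prop:scan}(i), with the whole syntax tree as the region. This streams $P$
in $O(m(\ell+1))$ time and $O(m+\ell)$ words. A vertex $\In_e(k)$ opens a visit to $e$ at
$k$, and $\Out_e(k)$ closes it. If the tree is wanted, a stack of the at most $m$ open
visits suffices to write it.

\emph{The spans.} While streaming $P$, keep for each capture $g$ the interval of its latest
visit and the index $\tau_g\ge1$ in $P$ at which that visit opened. Put $\tau_0:=0$.
Afterwards process the captures from the root down. Let $p$ be the nearest capture above
$g$. If $p$ reports a visit, then by induction it reports its last one. Every visit to $g$
lies inside a visit to $p$, and visits to $p$ do not nest. So the visits to $g$ inside the
last visit to $p$ are those that open after $\tau_p$. Hence $g$ reports its last visit if
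$p$ reports a visit, $\tau_g$ exists, and $\tau_g>\tau_p$; otherwise its span is $\bot$. This
takes $O(m)$ further words. Since $\ell\le n$, the total time is $O(m(n+1))$.
\end{proof}

\section{Related work and scope}\label{sec:related}

\paragraph{The first proof.}
Table~\ref{tab:compare} sets our argument beside that of Uezato~\cite{uezato}. The theorem
and its specification are his. So are the use of lists with shared tails to observe one node
during a scan, which we adapt in Proposition~\ref{prop:scan}(ii), and the test
$\tau_g>\tau_p$ for captures. The difference lies in Proposition~\ref{prop:search}. It
replaces comparisons between parses by an order on single vertices, and the savings in the
scan and in the reconstruction both follow from it.

\begin{table}[H]
\centering\small
\begin{tabular}{@{}l>{\raggedright\arraybackslash}p{.40\linewidth}>{\raggedright\arraybackslash}p{.34\linewidth}@{}}
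\toprule
Task & Uezato~\cite{uezato} & This paper\\
\midrule
Empty matches & Nullability bits, templates, and a graph of nonempty visits
 & Lightest walks have no cycles\\[3pt]
Selection & Parse codes, history independence, keys of end positions, and a rule for ties
 & Priority (depth, position)\\[3pt]
One layer & Handles into a compressed trie that is rebuilt by counting sort
 & One list and two stacks\\[3pt]
Linear space & Order-preserving contraction, marker tokens, boundary maps, and a potential argument
 & Segments given by their ends, and a centroid\\
\bottomrule
\end{tabular}
\caption{The ingredients of the two proofs of Theorem~\ref{thm:main}.}
\label{tab:compare}
\end{table}

\paragraph{Forward algorithms for POSIX selection.}
Okui and Suzuki~\cite{okui} compare two paths through the least nesting depths that they
reach after diverging, and maintain this information for all pairs of paths. The numbers in
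our summaries play a similar role, but are kept only between neighbours in one list. Borsotti
and Trofimovich~\cite{borsotti} build on that comparison and treat the closure within a layer
as a shortest-path problem. A list of states in priority order is familiar from Pike's matcher
for the backtracking semantics, as described by Cox~\cite{cox}.

\paragraph{Bottleneck paths.}
Growing a tree by always taking the best available item goes back to Prim~\cite{prim} and
Dijkstra~\cite{dijkstra}, and it is the standard way to find bottleneck paths; see Duan et
al.~\cite{duan}. Encoding a lexicographic bottleneck objective by rapidly changing weights is
also classical~\cite{burkard}. What we add is that the POSIX parse optimizes such an objective
(Lemma~\ref{lem:lightest}), and that the search can be evaluated layer by layer in linear time
(Section~\ref{sec:layer}).

\paragraph{Parsing in linear space.}
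Bille and G{\o}rtz~\cite{bille} find an arbitrary accepting path in $O(mn)$ time and $O(m+n)$
space by a separator recursion in the spirit of Hirschberg~\cite{hirschberg}. They too compute
only the letter edges during the recursion. They join all pieces outside the separated subtree
into one contracted instance, as Uezato does for POSIX. Lemma~\ref{lem:letters} follows their
plan but solves each piece separately.

\paragraph{Scope.}
Like Theorem~\ref{thm:main} in its original form, our proof does not cover interval
expressions, back-references, or minimal repetition. Uezato also gives a compact encoding of
the parse and reports captures from all starts at once. These are separate results, and we do
not reprove them.

\end{document}
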